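# Endogenous Controls Identify Omitted Variable Bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensitivity analyses for omitted variables ask the researcher how strong the omitted variables are relative to the observed ones. We show that the data can answer this question when there are many controls and they are endogenous, that is, correlated with the omitted variables. We assume that the correlation matrix of the covariates is exchangeable given their coefficients. The number of omitted variables, their strength, and the direction of their confounding are all unknown. The long regression can then be recovered from the intercept of an explicit auxiliary regression, with an error bound that needs no eigenvalue condition. We also determine exactly when recovery is possible. Among models whose observed correlation matrices have bounded eigenvalues and a given limiting spectrum, the long regression coefficient can be consistently recovered if and only if that spectrum is not an inverse Marchenko–Pastur law. Exogenous controls belong to this one-parameter family of exceptions.

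## 1 Introduction

Since Altonji, Elder, and Taber (2005) and Oster (2019), economists have judged omitted variable bias by comparing selection on unobservables with selection on observables. Diegert, Masten, and Poirier (2026a), henceforth DMP, showed how to make this comparison when the controls are endogenous. They bound the bias in terms of a selection ratio $r_X$. They also stress that $r_X$ is unidentified, and that benchmarks computed from the observed controls need not bound it. So these methods say how much selection would overturn a finding, and leave open how much there is.

This paper uses the endogeneity of the controls to measure that amount. An omitted variable leaves a trace in the coefficients on the controls that it is correlated with. With many controls, these traces can be separated from the controls' own effects. The correlations among the controls then reveal what share of the omitted variation has left a trace, and hence how much has not. The resulting approach has three features:

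1. It has no sensitivity parameter. The researcher supplies no selection ratio, no long regression R-squared, and no count of omitted variables.
2. It does not assume that the omitted variables resemble the observed ones in importance. They may be much weaker or much stronger, and they may confound in the opposite direction. They need only resemble the observed ones in their correlations with other covariates.
3. Its rank condition involves only the observed controls, and we characterize the spectra for which recovery is impossible.

These gains have a cost. The coefficients must be unrelated to the pattern of correlations, and identification holds in the limit as the number of covariates grows. Without such assumptions, the bounds of DMP are sharp.

#### Overview of the Results

Section 2 gives the model. Our first main result, Theorem 1, shows that the residual variance matrix of a ridge regression is approximately linear in two observable functions of the penalty. The intercept is the residual variance matrix of the long regression.

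Our second main result, Theorem 2, is a dichotomy. A single formula recovers the long regression coefficient for every limiting spectrum outside a one-parameter family. For each spectrum in that family, no real value of the coefficient can be ruled out. Corollary 1 gives a closed form and recovers DMP's selection ratios.

Section 3.4 relaxes the assumptions. In particular, the sign of the bias can be recovered without any resemblance between observed and omitted variables. All proofs are in the appendices.

#### Related Literature

Oster (2019), Cinelli and Hazlett (2020), Chernozhukov et al. (2022), DMP, and Wang et al. (2026) all take the strength of confounding as an input. Altonji, Elder, and Taber (2005) introduced the idea that the controls are sampled from a large pool. Altonji, Conley, Elder, and Taber (2011) combine it with a factor model to learn about the omitted covariates, and obtain an interval estimator. Diegert, Masten, and Poirier (2026b) use it to compare sensitivity parameters. Random sampling makes observed and omitted variables equally important on average. We drop that restriction and obtain a point.

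The closest idea is due to Janzing and Schölkopf (2018a, 2018b), with further theory by Rendsburg et al. (2022). They assume that coefficients are independent of the regressors' variance matrix, and detect confounding from the alignment it creates between the two. They measure the part of a confounder that is *correlated* with the many regressors. The bias of a treatment coefficient comes instead from the part that is *uncorrelated* with the controls, which their model absorbs into the noise. Recovering that part is the problem solved here.

Related ideas appear in genetics. Yang et al. (2010) use measured variants as stand-ins for unmeasured ones, and Bulik-Sullivan et al. (2015) regress association statistics on sums of squared correlations. Our closed form resembles the moment estimators of Dicker (2014). The exceptional family arises from an independence property of the Wishart distribution, which Geiger and Heckerman (2002) used to characterize that distribution.

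#### Notation Remarks

$A^{\perp B}$ is the residual from the linear projection of $A$ on $(1,B)$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\preceq$ for the semidefinite order, and $\iota$ for a vector of ones. $C_{-i}$ is the matrix $C$ without row and column $i$.

## 2 The Model

Let $X$ be a treatment, $Y$ an outcome, and $Z=(X,Y)'$. The covariates $W=(W_1,W_2)$ have unit variances and correlation matrix $\Sigma$. The $d_1$ components of $W_1$ are observed and have index set $S$. The $d_2$ components of $W_2$ are omitted and have index set $U$. Put $K=d_1+d_2$ and $d=\min\{d_1,d_2\}\ge2$.

**Assumption A1.** $\operatorname{var}(Z,W)$ is finite and positive definite.

As in DMP, define the long regressions
$$Y=\beta_{\rm long}X+\gamma_1'W_1+\gamma_2'W_2+Y^{\perp X,W},\qquad X=\pi_1'W_1+\pi_2'W_2+X^{\perp W}.$$
Their selection ratios are $r_X^2=\operatorname{var}(\pi_2'W_2)/\operatorname{var}(\pi_1'W_1)$ and $r_Y^2=\operatorname{var}(\gamma_2'W_2)/\operatorname{var}(\gamma_1'W_1)$.

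Let $\Delta=(\pi,\ \gamma+\beta_{\rm long}\pi)$ be the $K\times2$ matrix of coefficients of $Z$ on $W$. It has rows $\delta_k'$ and blocks $\Delta_1,\Delta_2$. Put
$$\Gamma_i=\Delta_i'\Delta_i,\qquad M_{\rm long}=\operatorname{var}(Z^{\perp W})=\operatorname{var}(Z)-\Delta'\Sigma\Delta .$$
For a $2\times2$ matrix $M$, let $\beta(M)=M_{12}/M_{11}$. The Frisch–Waugh–Lovell theorem gives $\beta_{\rm long}=\beta(M_{\rm long})$. The regression that omits $W_2$ gives $\beta_{\rm med}=\beta(M_{\rm med})$, where $M_{\rm med}=\operatorname{var}(Z^{\perp W_1})$.

The researcher knows $\operatorname{var}(Z)$, $B=\operatorname{cov}(W_1,Z)$, and $C=\operatorname{var}(W_1)$, but not $d_2$. As in the covariate sampling literature, we treat the population as a random draw. The symbols $\mathbb E$ and $O_p$ refer to this draw, while $\operatorname{var}$ and $\operatorname{cov}$ are computed within the population.

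**Assumption A2 (Exchangeable correlations).** Conditional on $\Delta$, the matrices $P\Sigma P'$ and $\Sigma$ have the same distribution for every permutation matrix $P$.

A2 holds if an arbitrary correlation matrix is matched at random to arbitrary coefficients. It also holds, after random ordering within blocks, if each covariate in a fixed pool independently draws its coefficients and its observation status from a common joint distribution. The chance of being observed may then depend on importance in any unknown way. A2 also formalizes DMP's suggestion that the correlations among the controls are a guide to their correlations with the omitted variables.

Our error bounds use
$$\omega=\|\Delta\|_F+\|\Delta_1'\iota\|+\|\Delta_2'\iota\|,\qquad \varepsilon=\frac{\omega^2}{\sqrt d}+\Big(\sum_k\|\delta_k\|^4\Big)^{1/2}.$$

**Assumption A3 (Many small effects).** Along a sequence of models, $d\to\infty$ and $\max_k\|\delta_k\|\to_p0$. Each of $\omega$, $\beta_{\rm long}$, and $1/\operatorname{var}(X^{\perp W})$ is $O_p(1)$.

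Call a sequence satisfying A1–A3 *regular*. Along it, $\varepsilon\to_p0$. If the coefficients in block $i$ are of order $d_i^{-1/2}$, then $\varepsilon=O_p(d^{-1/2})$. The bound on the sums $\Delta_i'\iota$ holds, for example, when the coefficients have independent random signs. Proposition 3 removes it.

## 3 Identification Analysis

### 3.1 Measuring Selection on Unobservables

Suppose the covariates come in mutually uncorrelated pairs, with correlation $\rho\ne0$ within a pair. Let $f$ be the share of controls whose partner is also observed. Regress $Z$ on $W_1$.

A control with an observed partner receives its true coefficient $\delta_k$. The outer products of these coefficients sum to about $f\Gamma_1$. A control with an omitted partner $j$ receives $\delta_k+\rho\delta_j$. These outer products sum to about $(1-f)\Gamma_1+f\rho^2\Gamma_2$, because each omitted variable has an observed partner with probability close to $f$.

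Both $f$ and $\rho$ are observed. So we can solve for $\Gamma_1$ and $\Gamma_2$, and then $M_{\rm long}\approx\operatorname{var}(Z)-\Gamma_1-\Gamma_2$. This accounts even for pairs in which both members are omitted. The argument fails at $\rho=0$.

### 3.2 Identification Using Ridge Regressions

For a penalty $z\ge0$, let $R_z=(C+zI)^{-1}$ and define the observable quantities
$$M(z)=\operatorname{var}(Z)-B'R_zB,\qquad x(z)=z-\frac{z^2}{d_1}\sum_{k\in S}(R_z)_{kk},\qquad y(z)=\frac1{d_1}\sum_{k\in S}\frac1{(R_z)_{kk}}-z.$$
Here $M(0)=M_{\rm med}$. Also, $1-y(0)$ is the average of DMP's endogeneity benchmarks $c_k^2$, the R-squareds of each control on the others.

Fix penalties $z_1,\dots,z_J>0$ with $J\ge3$. Regress each entry of $M(z_j)$ on $(1,x(z_j),y(z_j))$ by least squares. Let $(\widehat M,\widehat\Gamma_1,\widehat\Gamma_2)$ be the coefficients, and let $\sigma$ be the smallest singular value of the $J\times3$ regressor matrix.

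**Theorem 1.** *Suppose A1 and A2 hold. For every $z>0$ there is a constant $c_z$, depending only on $z$, such that*
$$\mathbb E\Big[\big\|M(z)-M_{\rm long}-x(z)\Gamma_1-y(z)\Gamma_2\big\|_F^2\ \Big|\ \Delta\Big]\le c_z\varepsilon^2.\tag{1}$$
*Consequently $\mathbb E[\sigma^2\|\widehat M-M_{\rm long}\|_F^2\mid\Delta]\le\varepsilon^2\sum_jc_{z_j}$. Along any regular sequence with $\varepsilon/\sigma\to_p0$,*
$$\beta(\widehat M)-\beta_{\rm long}=O_p(\varepsilon/\sigma).$$

The bound (1) is nonasymptotic. It allows pervasive factors, near collinearity, and any ratio $d_2/d_1$.

The number $\sigma$ is observable and plays the role of instrument strength. If $C=I$, then $y(z)\equiv1$ and $\sigma=0$. Equicorrelated controls also make $y(z)$ asymptotically constant, so a common factor alone does not supply the required variation.

### 3.3 The Exact Condition for Identification

When $\sigma$ is near zero, some other method might still work. We now settle when this is so.

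Say that a regular sequence *has spectrum $\mu$* if two conditions hold: $\|C\|\le L$ almost surely for some constant $L$, and the empirical distribution of the eigenvalues of $C$ converges weakly in probability to $\mu$.

For $\lambda\in(0,1)$, let $\nu_\lambda$ be the law of $(1-\lambda)/\xi$, where $\xi$ has the Marchenko–Pastur density
$$\frac{\sqrt{4\lambda-(t-1-\lambda)^2}}{2\pi\lambda t},\qquad (1-\sqrt\lambda)^2\le t\le(1+\sqrt\lambda)^2.$$
Let $\nu_0$ be the point mass at 1. Call the laws $\nu_\lambda$, $0\le\lambda<1$, *exceptional*. Under A2, exogenous controls force $\Sigma=I$ and so have spectrum $\nu_0$.

**Theorem 2.**

1. *There is a single function $\beta^*$ of $\operatorname{var}(Z,W_1)$ such that $\beta^*-\beta_{\rm long}=O_p(\varepsilon)$ along every regular sequence that has a nonexceptional spectrum.*
2. *Fix $\lambda\in[0,1)$. There are regular sequences $P_b$, $b\in\mathbb R$, of centered Gaussian populations with spectrum $\nu_\lambda$, such that $\beta_{\rm long}\to_pb$ under $P_b$ and the laws of $\operatorname{var}(Z,W_1)$ under the $P_b$ are mutually contiguous.*

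Mutual contiguity means that an event whose probability tends to zero under one $P_b$ does so under all of them. So no function of the observed distribution is consistent under two different $P_b$. Thus $\beta_{\rm long}$ can be consistently recovered throughout the class of sequences with spectrum $\mu$ if and only if $\mu$ is not exceptional.

Appendix B constructs $\beta^*$. It uses the regression of Theorem 1 with a richer family of matrices in place of $R_z$, and requires no knowledge of $\mu$ or $L$. The main step is a rigidity result: if the regressors are collinear across this whole family, then the spectrum must be exceptional. No assumption is made on the eigenvectors.

Two moments of the spectrum often suffice. Let $A=C-I$ and $m_r=\operatorname{tr}(A^r)/d_1$.

**Corollary 1.** *Consider a regular sequence with $\|C\|\le L$ almost surely.*

1. *If $1/(2m_2^2-m_3)=O_p(1)$, then*
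$$M_{\rm long}=\operatorname{var}(Z)-\frac{B'(2m_2I-A)B}{2m_2^2-m_3}+O_p(\varepsilon).\tag{2}$$
2. *If the sequence has a nonexceptional spectrum, then $r_X^2$ and $r_Y^2$ can also be recovered with error $O_p(\varepsilon)$, provided their denominators are bounded away from zero.*

For example, let $\Sigma$ be a randomly relabeled AR(1) correlation matrix with parameter $\rho$, and let $d_1/K\to p>0$. Then $m_2\to_p2p\rho^2/(1-\rho^2)$ and $m_3\to_p6p^2\rho^4/(1-\rho^2)^2$. So (2) applies whenever $\rho\neq0$. The same holds for MA(1) covariates and for the pairs of section 3.1, where $m_3=0$.

#### Practical Recommendations for Applied Researchers

With many controls, we suggest reporting $\beta(\widehat M)$ and $\sigma$ next to DMP's breakdown point. Using more than three penalties gives a specification check, since (1) implies that the auxiliary residuals are $O_p(\varepsilon)$. The method is not suited to regressions with a handful of controls.

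### 3.4 Relaxing the Assumptions

#### Omitted Variables of a Different Kind

Let **A2′** be A2 restricted to permutations that preserve $S$ and $U$. It allows the omitted variables to differ from the controls in their correlations too. Fix three penalties. Choose a unit vector $w$ orthogonal to $(1,1,1)$ and to $(x(z_1),x(z_2),x(z_3))$, and put $\Psi=\sum_jw_jM(z_j)$.

**Proposition 1.** *Suppose A1, A2′, and A3 hold, $\|\Sigma\|\le L$, and $1/\Psi_{11}=O_p(1)$. Let $R^2$ be the partial R-squared of $X$ on $W_2$ given $W_1$. Then*
$$\beta_{\rm long}=\beta_{\rm med}+\frac{R^2}{1-R^2}\big(\beta_{\rm med}-\beta(\Psi)\big)+O_p(\varepsilon).$$

So the observable $\beta(\Psi)$ gives the sign of the bias. Comparability of the two blocks is needed only for its magnitude.

#### Coefficients Aligned with Common Factors

Coefficients proportional to the loadings on a pervasive factor violate A2. They can explain a fixed share of variance while being of order $1/K$. The next result allows such a component.

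**Proposition 2.** *Let $\Delta=\Delta^0+\Delta^1$. Suppose A1–A3 hold with $\Delta^0$ in place of $\Delta$, and define $\Gamma_i$ and $\varepsilon$ from $\Delta^0$. Let $\Delta^1$ depend arbitrarily on $\Sigma$, with $\|\Delta^1\|_F^2=O_p(1/K)$. Then $\sigma\|\widehat M-M_{\rm long}\|_F=O_p(\varepsilon+d^{-1/4})$.*

#### Coefficients with Nonzero Means

Split $S$ into fixed halves $T$ and $V$. For $i=0,1$, let $\zeta^i=\Sigma_{\cdot T}(\Sigma_{TT}-I)^i\iota$. Let $\Lambda$ be the observable $2\times2$ matrix whose rows contain the averages of $\zeta^i$ over $T$ and over $V$.

**Proposition 3.** *Suppose A1–A3 hold with $\|\Delta\|_F$ in place of $\omega$. Suppose $\|\Sigma\|\le L$, $d_2=O(d_1)$, and $\|\Lambda^{-1}\|=O_p(1)$. If the eigenvalue distribution of $\Sigma_{TT}$ converges in probability to a nonexceptional law, then $\beta_{\rm long}$ can be consistently recovered.*

In the pairs example with $|T|/K\to p>0$, we have $\det\Lambda\to_p-p^2\rho^2(1+\rho)\neq0$.

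### 3.5 Estimation

Let $\mathsf V=\operatorname{var}(Z,W_1)$, with $\operatorname{var}(Z)$ bounded. Suppose an estimate satisfies $(1-\tau)\mathsf V\preceq\widehat{\mathsf V}\preceq(1+\tau)\mathsf V$ with $\tau\le1/2$. These inequalities are preserved when the diagonal of the $W_1$ block is multiplied by $1+z$, and when Schur complements are taken. Hence the sample analogs of $M(z)$, $x(z)$, and $y(z)$ have error $O(\tau)$.

For $n\gg d_1$ independent observations that are uniformly sub-Gaussian after whitening, $\tau=O_p(\sqrt{d_1/n})$ (Vershynin 2018, Theorem 4.6.1). So if $1/\sigma=O_p(1)$, the sample analog of $\beta(\widehat M)$ has error $O_p(\varepsilon+\sqrt{d_1/n})$. We do not derive its limiting distribution.

## 4 Causal Models

Section 4 of DMP gives conditions under which $\beta_{\rm long}$ is a causal effect in unconfoundedness and difference-in-differences designs. Our results recover that effect, provided the omitted confounders are those in $W_2$.

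The proofs recover all of $M_{\rm long}$, and they apply to a vector $Z$ of any fixed dimension. So $Z$ may contain several treatments and instruments. The two stage least squares estimand that controls for both $W_1$ and $W_2$ is a smooth function of $M_{\rm long}$ when its first stage is nondegenerate. It is therefore recovered at the same rate, even when the instruments are valid only conditional on the omitted variables.

## 5 Conclusion

Correlation between controls and omitted variables has mainly been treated as an obstacle to sensitivity analysis. When there are many covariates and their correlations are exchangeable given their coefficients, it reveals the bias. With bounded eigenvalues, the only exceptions are the inverse Marchenko–Pastur spectra. Confidence intervals, and sharp bounds with few controls, remain open.

## A Proof of Theorem 1

In this appendix all expectations are conditional on $\Delta$, and $\lesssim$ hides absolute constants. For a matrix $N$, let $\bar N_S$ and $\bar N_U$ be the averages of its diagonal over $S$ and $U$.

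**Lemma 1.** *Let $N$ be a random symmetric $K\times K$ matrix whose law is invariant under permutations preserving $S$ and $U$. Suppose $|N_{kk}|\le b$, and $\mathbb EN_{kl}^2\le b^2/d$ for $k\ne l$. Then*
$$\mathbb E\|\Delta'N\Delta-\bar N_S\Gamma_1-\bar N_U\Gamma_2\|_F^2\lesssim b^2\varepsilon^2.$$

*Proof.* By polarization it suffices to treat $v'Nv$, where $v=\Delta t$ and $\|t\|=1$.

The variables $N_{kk}-\bar N_S$, $k\in S$, are exchangeable and sum to zero. So their cross moments are nonpositive, and
$$\mathbb E\Big(\sum_{k\in S}v_k^2(N_{kk}-\bar N_S)\Big)^2\le b^2\sum_kv_k^4.$$
The same holds for $U$.

Next expand $\mathbb E(\sum_{k\ne l}v_kv_lN_{kl})^2$. Group the quadruples $(k,l,k',l')$ by which indices coincide and by the block of each index. The number of groups is bounded. Within a group, $\mathbb EN_{kl}N_{k'l'}$ is constant, and by Cauchy–Schwarz it is at most $b^2/d$ in absolute value.

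By inclusion–exclusion, the sum of $v_kv_lv_{k'}v_{l'}$ over a group is a bounded linear combination of products, of total degree four, of the power sums $\sum_{k\in S}v_k^r$ and $\sum_{k\in U}v_k^r$. Each power sum is at most $\omega^r$ in absolute value. So the expectation is $\lesssim b^2\omega^4/d$. ∎

A *rule* $Q$ assigns to each positive definite correlation matrix a symmetric matrix of the same size, measurably and equivariantly under permutations. Define
$$M_Q=\operatorname{var}(Z)-B'Q(C)B,\quad x_Q=1-\frac{\operatorname{tr}(CQ(C)C)}{d_1},\quad y_Q=1-\frac1{d_1}\sum_{k\in S}C_{k,-k}\,Q(C_{-k})\,C_{-k,k}.$$
Say that $Q$ is *$\kappa$-stable at $C$* if:

- **(i)** $Q(C)=R+RFR$, where $R=(C+I)^{-1}$ and $\|F\|\le\kappa$.
- **(ii)** $\sum_i|a'Q(C)a-a_{-i}'Q(C_{-i})a_{-i}|\le\kappa$ whenever $a'C^{-1}a\le1$.

**Lemma 2.** *Suppose A1 and A2 hold, and $Q$ is almost surely $\kappa$-stable at $C$. Then*
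$$\mathbb E\|M_Q-M_{\rm long}-x_Q\Gamma_1-y_Q\Gamma_2\|_F^2\lesssim(1+\kappa)^2\varepsilon^2.$$

*Proof.* Let $N=\Sigma-\Sigma_{\cdot S}Q(C)\Sigma_{S\cdot}$. Since $B=\Sigma_{S\cdot}\Delta$, we have
$$M_Q-M_{\rm long}=\Delta'N\Delta,\qquad\bar N_S=x_Q.\tag{3}$$
We verify the conditions of Lemma 1, and then show that $\bar N_U$ is close to $y_Q$.

**Step 1: The case $F=0$.** Let $N^0=\Sigma-\Sigma_{\cdot S}R\Sigma_{S\cdot}$ and $G=R\Sigma_{S\cdot}$. From $RCR=R-R^2$ we get $\operatorname{var}(W-G'W_1)=N^0-G'G$. Hence
$$0\preceq G'G\preceq N^0\preceq\Sigma.\tag{4}$$
Since $N^0_{SS}=CR$, we have $\|N^0_{SS}\|_F^2\le d_1$.

For distinct $j,l\in U$, let $T=S\cup\{j,l\}$ and $\Theta=(\Sigma_{TT}+I)^{-1}$. The matrix $\Theta$ is exchangeable and its rows have norm at most one. So $\mathbb E\Theta_{jl}^2\le1/d_1$. The $\{j,l\}$ block of $\Theta$ is the inverse of the corresponding block of $N^0+I$, whose determinant is at most 4. Thus $|N^0_{jl}|\le4|\Theta_{jl}|$. It follows that
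$$\mathbb E\|N^0_{\mathcal I\mathcal I}\|_F^2\le17|\mathcal I|^2/d\qquad\text{for }\mathcal I\in\{S,U\}.\tag{5}$$

**Step 2: General $F$.** We have $N=N^0-G'FG$. By (4), $N=(N^0)^{1/2}H(N^0)^{1/2}$ for a symmetric $H$ with $\|H\|\le1+\kappa$. In particular, $|N_{kk}|\le1+\kappa$.

Let $P_{\mathcal I}=(N^0)^{1/2}\operatorname{diag}(1_{\mathcal I})(N^0)^{1/2}$, so that $\|P_{\mathcal I}\|_F=\|N^0_{\mathcal I\mathcal I}\|_F$. For $\mathcal I,\mathcal J\in\{S,U\}$,
$$\|N_{\mathcal I\mathcal J}\|_F^2=\operatorname{tr}(HP_{\mathcal J}HP_{\mathcal I})\le(1+\kappa)^2\|N^0_{\mathcal I\mathcal I}\|_F\|N^0_{\mathcal J\mathcal J}\|_F.$$
This block contains at least $|\mathcal I||\mathcal J|/2$ identically distributed off-diagonal entries. So (5) gives $\mathbb EN_{kl}^2\le34(1+\kappa)^2/d$ for $k\ne l$, and Lemma 1 applies.

**Step 3: Leaving one out.** We adapt the argument of Rogers and Wagner (1978). For $k\notin T$, let $\phi(T,k)=\Sigma_{kT}Q(\Sigma_{TT})\Sigma_{Tk}$. Put $\psi_k=\phi(S\setminus\{k\},k)$ for every $k\le K$. Then
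$$\bar N_U-y_Q=\sum_kc_k\psi_k,\qquad c_k=1/d_1\text{ on }S,\quad c_k=-1/d_2\text{ on }U.$$
Note that $\Sigma_{kT}\Sigma_{TT}^{-1}\Sigma_{Tk}\le1$. So stability and A2 give $|\phi(T,k)|\le1+2\kappa$ for $|T|\in\{d_1-1,d_1\}$. They also give
$$\mathbb E|\phi(T,k)-\phi(T\setminus\{i\},k)|\le\kappa/d_1\qquad\text{for }|T|=d_1,\ i\in T.\tag{6}$$
Let $e=\mathbb E\,\phi(T,k)\phi(T,l)$, where $|T|=d_1-1$ and $k,l\notin T$ are distinct. By A2, $e$ does not depend on these choices.

For $k\ne l$, we compare $\psi_k\psi_l$ with $\phi(T,k)\phi(T,l)$, choosing $T$ as follows.

- If $k,l\in U$, take $T=S\setminus\{i\}$ for any $i\in S$.
- If $k\in S$ and $l\in U$, take $T=S\setminus\{k\}$.
- If $k,l\in S$, take $T=(S\setminus\{k,l\})\cup\{j\}$ for any $j\in U$. In each factor, first add $j$ and then delete the other index.

At most four uses of (6) give $|\mathbb E\psi_k\psi_l-e|\lesssim(1+\kappa)^2/d_1$. Now $\sum c_k=0$, $\sum|c_k|=2$, and $\sum c_k^2\le2/d$. Therefore
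$$\mathbb E(\bar N_U-y_Q)^2=\sum_{k,l}c_kc_l(\mathbb E\psi_k\psi_l-e)\lesssim(1+\kappa)^2/d.$$
Since $\|\Gamma_2\|_F\le\omega^2$, the lemma follows. ∎

*Proof of Theorem 1.* Take $Q(C)=R_z$. Then $x_Q=x(z)$, because $C^2R_z=C-zI+z^2R_z$. The Schur complement formula gives $y_Q=y(z)$.

Condition (i) holds with $F=(1-z)(C+I)R_z$, whose norm is at most $|1-z|\max\{1,1/z\}$. By the partitioned inverse formula, the $i$th term in (ii) is
$$(R_za)_i^2/(R_z)_{ii}\le(1+z)(R_za)_i^2 .$$
Also $\|R_za\|^2\le a'C^{-1}a/(4z)$. So the rule is stable at every $C$, with a constant depending only on $z$. Lemma 2 gives (1).

The error in the least squares coefficients is at most $1/\sigma$ times the norm of the stacked errors in (1). Finally, with $D=\widehat M-M_{\rm long}$,
$$\beta(\widehat M)-\beta_{\rm long}=\frac{D_{12}-\beta_{\rm long}D_{11}}{\operatorname{var}(X^{\perp W})+D_{11}}.\tag{7}$$
A3 now gives the last claim. ∎

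## B Proof of Theorem 2, Part 1, and Corollary 1

Here $\|C\|\le L$ with $L\ge1$, so $\|A\|\le L$. Constants may depend on $L$ and on the rule.

Let $\mathcal Q$ be the countable family consisting of $Q=0$ and the rules
$$Q(C)=\tfrac12(D_fA^r+A^rD_f),\qquad D_f=\operatorname{diag}(f_1,\dots,f_{d_1}),$$
of the following two types:

- **(a)** $r=0$, and $f_k$ is a fixed monomial in the row sums $\sum_lA_{kl}^{2i}$, $i\ge1$.
- **(b)** $r\ge0$, and either $f_k=1$ or $f_k=(A^{r+2})_{kk}$.

Write $f^{(i)}_k$ for $f_k$ computed from $C_{-i}$.

**Lemma 3.** *Each $Q\in\mathcal Q$ is $\kappa$-stable at every $C$ with $\|C\|\le L$, for some $\kappa=\kappa(Q,L)$.*

*Proof.* Condition (i) holds because $C$ and $Q(C)$ are bounded. For (ii), note that $\|a\|^2\le L$.

Let $P_i=I-e_ie_i'$ and $G_i=P_i(AP_i)^r$. This is $(A_{-i})^r$ padded with zeros. Expanding each $P_i$ gives
$$A^r-G_i=\sum_{s+t\le r}c_{st}(i)A^se_ie_i'A^t\tag{8}$$
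with bounded coefficients. For both types of rule and $k\ne i$,
$$|f_k-f_k^{(i)}|\lesssim\mathcal E_{ki},\qquad\text{where }\mathcal E_{ki}=\sum_{s=1}^{r+2}(A^s)_{ki}^2 .\tag{9}$$
For type (a) this is direct. For type (b) it follows from (8) with exponent $r+2$. The matrix $\mathcal E$ is symmetric and nonnegative with bounded row sums, so its operator norm is bounded.

The $i$th difference in (ii) equals
$$a'D_f(A^r-G_i)a+\sum_{k\ne i}a_k(f_k-f_k^{(i)})(G_ia)_k.$$
By (8) and Cauchy–Schwarz, the absolute values of the first terms have a bounded sum over $i$. For the second terms, let $u_k=\sum_{t\le r}|(A^ta)_k|$. Then $\|u\|\lesssim1$, and (8) gives $|(G_ia)_k|\lesssim u_k+u_i$. So they contribute at most a constant times $\sum_{i,k}|a_k|\mathcal E_{ki}(u_k+u_i)\lesssim1$. ∎

**Lemma 4 (Rigidity).** *Consider a deterministic sequence of correlation matrices with $\|C\|\le L$ whose eigenvalue distributions converge to $\mu$. Suppose that for some real $\lambda$,*
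$$(1-y_Q)-\lambda(1-x_Q)\to0\qquad\text{for every }Q\in\mathcal Q.\tag{10}$$
*Then $\lambda\in[0,1)$ and $\mu=\nu_\lambda$.*

*Proof.* Let $\mu_r=\int(t-1)^rd\mu(t)$, and write $\operatorname{avg}$ for the average over $k$. Taking $Q=I$ in (10) gives $\lambda=\mu_2/(1+\mu_2)\in[0,1)$.

**Step 1: Individual correlations are small.** We show that
$$d_1^{-1}\textstyle\sum_{k,l}A_{kl}^4\to0.\tag{11}$$
We use a version of the space in Kingman (1978). Let $\mathcal T$ consist of all $w=(s;w_1\ge w_2\ge\dots\ge0)$ with $\sum_jw_j\le s\le L^2$. It is compact in the product topology.

The functions $p_1=s$ and $p_i=\sum_jw_j^i$, $i\ge2$, are continuous, since $w_j\le L^2/j$. They separate points, since they determine the measure with mass $w_j^2$ at each $w_j$. So polynomials in the $p_i$ are dense in the continuous functions on $\mathcal T$.

Let $w\setminus j$ be $w$ with $w_j$ deleted and $s$ reduced by $w_j$. Put $v=\sum_jw_j$ and $u=s-v$. Deletion leaves $u$ unchanged. Define
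$$\mathcal Df(w)=uf(w)+\sum_jw_jf(w\setminus j)=sf(w)+\sum_jw_j\big[f(w\setminus j)-f(w)\big].$$
Since $p_i(w\setminus j)=p_i(w)-w_j^i$, the second expression shows that $\mathcal D$ maps polynomials to polynomials.

The ordered squared entries of row $k$ of $A$ give a point of $\mathcal T$ with $u=0$. For a rule of type (a), evaluation at these points gives
$$1-y_Q=\operatorname{avg}\mathcal Df,\qquad 1-x_Q=\operatorname{avg}(1+s)f .$$
Let $w$ be distributed as any subsequential weak limit of the empirical law of the rows. By (10),
$$\mathbb E\,\mathcal Df(w)=\lambda\,\mathbb E(1+s)f(w)\tag{12}$$
for all polynomials $f$. Each side integrates $f$ against a finite Borel measure. Hence (12) holds for all bounded Borel $f$.

If $\lambda=0$, then $f=1$ gives $s=0$ almost surely. Suppose $\lambda>0$. Let $\xi_j$ be independent fair zero-one coins, and put $\tilde v=\sum_j\xi_jw_j$. For bounded Borel $g$, take $f(w)=\mathbb E_\xi\, g(u,\tilde v)$. Then $f(w\setminus j)=2\mathbb E_\xi(1-\xi_j)g(u,\tilde v)$, so (12) becomes
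$$\mathbb E\big[\{u+2(v-\tilde v)-\lambda(1+u+v)\}\,g(u,\tilde v)\big]=0.$$
With $\alpha(u)=\lambda-(1-\lambda)u$, this says
$$(2-\lambda)\,\mathbb E[v-\tilde v\mid u,\tilde v]=\alpha(u)+\lambda\tilde v.$$
Condition on $u$, and let $v^*$ be the conditional essential supremum of $v$. For almost every $u$, every $t$ in the conditional support of $\tilde v$ satisfies
$$0\le\alpha(u)+\lambda t\le(2-\lambda)(v^*-t).$$
This support contains both $0$ and $v^*$, because any finite number of coins can all be zero, or all be one. Taking $t=0$ gives $\alpha(u)\ge0$. Taking $t=v^*$ then gives $v^*=0$.

So in both cases $p_2=0$ almost surely, under every subsequential limit. This proves (11).

**Step 2: All covariates have the same local spectrum.** Let $m_r(k)=(A^r)_{kk}$. For arrays indexed by $k$, write $a\approx b$ if $\operatorname{avg}|a(k)-b(k)|\to0$. We prove $m_r(\cdot)\approx\mu_r$ by induction. This is trivial for $r=0,1$. Assume it holds up to $r+1$.

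For $k\ne j$, let $\Phi_i(k,j)=((A_{-j})^iA_{-j,j})_k$, and put $h_i(k)=\sum_{j\ne k}A_{kj}\Phi_i(k,j)$. Split each walk from $k$ to $j$ at its first visit to $j$. This gives
$$(A^{t+1})_{kj}=\sum_{i=0}^t\Phi_i(k,j)\,m_{t-i}(j).$$
Multiply by $A_{kj}$ and sum over $j\ne k$. Since $\sum_k|A_{kj}\Phi_i(k,j)|\le L^{i+2}$, the induction hypothesis gives
$$m_{t+2}(\cdot)\approx\sum_{i=0}^t\mu_{t-i}h_i\qquad\text{for }t\le r.$$
This system is triangular with $\mu_0=1$. So each of $h_0,\dots,h_{r-1}$ is $\approx$ a constant, and $h_r\approx m_{r+2}(\cdot)+\text{constant}$.

For a rule of type (b),
$$1-y_Q=\frac1{d_1}\sum_{k\ne j}f_k^{(j)}A_{kj}\Phi_r(k,j)=\operatorname{avg}f_kh_r(k)+o(1).$$
Indeed, by (9) and Hölder's inequality, replacing $f_k^{(j)}$ with $f_k$ costs at most a constant times
$$\Big(d_1^{-1}\sum_{k,j} A_{kj}^4\Big)^{1/4}\Big(d_1^{-1}\sum_{k,j}\mathcal E_{kj}^{4/3}\Big)^{3/4},$$
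which tends to zero by (11). Also,
$$1-x_Q=\operatorname{avg}f_k\,[m_r(k)+2m_{r+1}(k)+m_{r+2}(k)].$$
So (10) gives $\operatorname{avg}f_k[(1-\lambda)m_{r+2}(k)-c]\to0$, with the same constant $c$ for $f_k=1$ and for $f_k=m_{r+2}(k)$. Since $\lambda<1$, the empirical variance of $m_{r+2}(k)$ tends to zero. This completes the induction.

**Step 3: Solving for the spectrum.** Fix $z>L$, and let $g=\int(t+z)^{-1}d\mu(t)$. The series $R_z=\sum_r(-A)^r(1+z)^{-r-1}$ converges uniformly, as do the corresponding series for the $C_{-k}$. So (10) extends to $Q=R_z$, and Step 2 gives $(R_z)_{kk}\approx g$.

Since $(R_z)_{kk}\ge1/(1+z)$, the formulas for $x(z)$ and $y(z)$ yield $1+z-1/g=\lambda(1-z+z^2g)$. Equivalently,
$$\lambda z^2g^2-\{1-\lambda+(1+\lambda)z\}g+1=0.\tag{13}$$
If $\lambda=0$, then $g=1/(1+z)$ and $\mu=\nu_0$. Otherwise the roots of (13) have product $1/(\lambda z^2)>1/z^2$, so at most one lies in $(0,1/z]$.

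The Marchenko–Pastur transform $m(\eta)=\mathbb E(\xi+\eta)^{-1}$ satisfies $\lambda\eta m^2+(1-\lambda+\eta)m=1$ (Bai and Silverstein 2010, chapter 3). The transform of $\nu_\lambda$ at $z$ is $(1-\eta m(\eta))/z$ with $\eta=(1-\lambda)/z$. Substitution shows that it also solves (13). So the transforms of $\mu$ and $\nu_\lambda$ agree for all $z>L$, and $\mu=\nu_\lambda$. ∎

*Proof of Theorem 2, part 1.* Enumerate $\mathcal Q$ as $Q_1,Q_2,\dots$. Let $\sigma_J$ be the smallest singular value of the matrix with rows $(1,x_{Q_j},y_{Q_j})$, $j\le J$. Let $\widehat J$ be the least $J\ge3$ with $\sigma_J\ge1/J$. Regress $M_{Q_j}$ on these $\widehat J$ rows, and let $\beta^*$ be $\beta(\cdot)$ of the intercept. Set $\beta^*=0$ if this is undefined.

Fix $L$ and a nonexceptional $\mu$. We claim that for some $J_0$, every $C$ with $\|C\|\le L$ and eigenvalue distribution within Lévy distance $1/J_0$ of $\mu$ has $\sigma_{J_0}\ge1/J_0$.

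If not, choose a counterexample for each $J_0$, and pass to a subsequence along which the associated unit singular vectors converge to some $\alpha$. For each fixed $Q\in\mathcal Q$, the numbers $x_Q$ and $y_Q$ are bounded, so
$$\alpha_0+\alpha_1x_Q+\alpha_2y_Q\to0 .$$
The rule $Q=0$ gives $\alpha_0+\alpha_1+\alpha_2=0$. Hence $\alpha_1(1-x_Q)+\alpha_2(1-y_Q)\to0$. For $Q=I$ we have $1-x_Q\ge1$, so $\alpha_2=0$ would force $\alpha=0$. Thus (10) holds with $\lambda=-\alpha_1/\alpha_2$. This contradicts Lemma 4 and proves the claim.

So $\widehat J\le J_0$ with probability tending to one. On that event, the coefficient error is at most $J_0$ times the norm of the errors in the first $J_0$ equations. This is $O_p(\varepsilon)$ by Lemmas 2 and 3. Apply (7). ∎

*Proof of Corollary 1.* Let $\Gamma=\Gamma_1+\Gamma_2$. Apply Lemma 2 with $Q=0$, $I$, and $A$. Up to $O_p(\varepsilon)$,
$$\operatorname{var}(Z)=M_{\rm long}+\Gamma,\qquad B'B=\Gamma_1+m_2\Gamma,\qquad B'AB=2m_2\Gamma_1+m_3\Gamma.$$
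Eliminating $\Gamma_1$ gives (2).

For part 2, the preceding proof also recovers $\Gamma_1$ and $\Gamma_2$ with error $O_p(\varepsilon)$. Lemma 2 with $Q=0$ and one block of $\Delta$ set to zero gives $\operatorname{var}(\Delta_i'W_i)=\Gamma_i+O_p(\varepsilon)$. Finally, $\pi_i=\Delta_i(1,0)'$ and $\gamma_i=\Delta_i(-\beta_{\rm long},1)'$. ∎

## C Proof of Theorem 2, Part 2

We use the following fact. Suppose two sequences of laws give the same distribution to a latent variable. Suppose also that their conditional Kullback–Leibler divergences given that variable are $O_p(1)$ in both directions. Then they are mutually contiguous. To see this, apply the inequality $P(E)\log(1/P'(E))\le\operatorname{KL}(P\|P')+\log2$ conditionally, and use bounded convergence.

**Step 1: Construction.** Let $\lambda\in(0,1)$, $d_1=d_2=d$, $q=\lceil d/\lambda\rceil$, and $h=q-d$. Draw a Wishart matrix $\Omega\sim\mathcal W_{2d}(q+d,I)$. Put
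$$\widetilde\Sigma=h\Omega^{-1},\qquad D=\operatorname{diag}(\widetilde\Sigma),\qquad\Sigma=D^{-1/2}\widetilde\Sigma D^{-1/2}.$$
Each $D_{kk}$ has the law of $h/\chi^2_{h+1}$. Hence
$$\mathbb E\textstyle\sum_k(D_{kk}+D_{kk}^{-1}-2)=O(1),\qquad\max_k|D_{kk}-1|\to_p0.\tag{14}$$
Given $b$, choose a $2\times2$ matrix $N_b$ with $0\prec N_b\prec I$ and $\beta(N_b)=b$. Set $G_2=I-N_b$ and $G_1=I-\lambda G_2$.

Independently of $\Omega$, draw the rows of each $\Delta_i$ independently from $N(0,G_i/d)$. Let
$$M_{\rm long}=(1-\lambda)N_b+d^{-1/4}\Xi,$$
where $\Xi$ is symmetric and its three free entries are further independent draws, uniform on $[-1,1]$. For large $d$ these define a centered Gaussian population. Call its law $P_b$. The sequence is regular, and $\beta_{\rm long}\to b$.

We use three Wishart facts (Muirhead 1982, Theorems 3.2.10 and 3.2.11). Subscripts 1 and 2 now denote blocks.

- The matrix $h\widetilde\Sigma_{11}^{-1}=\Omega_{11}-\Omega_{12}\Omega_{22}^{-1}\Omega_{21}$ has law $\mathcal W_d(q,I)$ and is independent of $(\Omega_{12},\Omega_{22})$.
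- Given $\Omega_{22}$, the rows of $\Omega_{12}$ are independent $N(0,\Omega_{22})$.
- For a fixed $d\times2$ matrix $T$ of rank two, $(T'\Omega_{22}^{-1}T)^{-1}\sim\mathcal W_2(q+2,(T'T)^{-1})$.

The first fact, the Marchenko–Pastur theorem, and (14) show that the eigenvalue distribution of $C$ converges to $\nu_\lambda$.

**Step 2: Removing the standardization.** Let $\widetilde P_b$ be the same construction, except that the independent $N(0,G_i/d)$ rows are assigned to $\widetilde\Delta=D^{-1/2}\Delta$. Given $\Omega$, the two divergences between $P_b$ and $\widetilde P_b$ sum to $\sum_k(D_{kk}+D_{kk}^{-1}-2)$. By (14), these laws are mutually contiguous.

**Step 3: The observed distribution.** Work under $\widetilde P_b$, and put $H=\widetilde\Delta_2'\Omega_{22}^{-1}\widetilde\Delta_2$. The regression of $Z$ on the observed part of $D^{1/2}W$ has coefficients and residual variance
$$\Pi=\widetilde\Delta_1-\Omega_{12}\Omega_{22}^{-1}\widetilde\Delta_2,\qquad M_{\rm med}=M_{\rm long}+hH.$$
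The observed variance matrix is a function of $(\widetilde\Sigma_{11},\Pi,M_{\rm med})$. Given $(\Omega_{22},\widetilde\Delta_2)$, these three objects are independent, with the following laws.

- The law of $\widetilde\Sigma_{11}$ does not depend on $b$ or on the conditioning variables.
- The rows of $\sqrt d\,\Pi$ are independent $N(0,G_1+dH)$.
- $M_{\rm med}$ is uniform on a cube of side $2d^{-1/4}$ centered at $(1-\lambda)N_b+hH$.

The third Wishart fact gives $qH=G_2+O_p(d^{-1/2})$. Therefore
$$G_1+dH=I+O_p(d^{-1/2}),\qquad(1-\lambda)N_b+hH=(1-\lambda)I+O_p(d^{-1/2}).$$
Moving the center of the cube to $(1-\lambda)I$ changes the law by $o(1)$ in total variation. Replacing the variance of the $d$ rows by $I$ has conditional divergences $O_p(1)$. The resulting law does not depend on $b$. So the observed laws under all the $P_b$ are mutually contiguous.

**Step 4: Bounded eigenvalues.** The smallest eigenvalue of $\Omega/(q+d)$ converges in probability to $(1-\sqrt{2\lambda/(1+\lambda)})^2>0$ (Bai and Silverstein 2010, chapter 5). So for a large constant $L$, the event $\|\Sigma\|\le L$ has probability tending to one. It is invariant under permutations and independent of $\Delta$. Conditioning each $P_b$ on it preserves A2 and all the conclusions above.

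For $\lambda=0$, take $\Sigma=I$ and construct $\Delta$ and $M_{\rm long}$ as in Step 1. Then $B=\Delta_1$ has a law free of $b$, and $M_{\rm med}=M_{\rm long}+\Delta_2'\Delta_2$. Given $\Delta$, the cube is centered at $I+O_p(d^{-1/2})$, so the same argument applies. ∎

## D Proofs for Section 3.4

*Proof of Proposition 1.* For $z\ge0$ and $Q=R_z$, the matrix $N$ in (3) satisfies $0\preceq N\preceq\Sigma$. So $\|N_{\mathcal I\mathcal J}\|_F^2\le L^2\min\{|\mathcal I|,|\mathcal J|\}$, and A2′ gives $\mathbb E[N_{kl}^2\mid\Delta]\le2L^2/d$ for $k\ne l$. By Lemma 1,
$$M(z)=M_{\rm long}+x(z)\Gamma_1+y^*(z)\Gamma_2+O_p(\varepsilon)$$
for an unobserved $y^*(z)\in[0,1]$. Hence $\Psi=t\Gamma_2+O_p(\varepsilon)$ for a scalar $t$ with $|t|\le\sqrt3$. Since $\Gamma_2$ and $1/\Psi_{11}$ are $O_p(1)$, so are $1/t$ and $\beta(\Psi)$.

The case $z=0$ now gives $M_{\rm med}-M_{\rm long}=(y^*(0)/t)\Psi+O_p(\varepsilon)$. Thus
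$$(M_{\rm med}-M_{\rm long})_{12}=\beta(\Psi)(M_{\rm med}-M_{\rm long})_{11}+O_p(\varepsilon).$$
Divide by $(M_{\rm long})_{11}=(1-R^2)(M_{\rm med})_{11}$ and rearrange. ∎

*Proof of Proposition 2.* For $Q=R_z$ we have $N\succeq0$. Step 2 of Lemma 2 gives $\|N\|_F=O_p(K/\sqrt d)$. Hence
$$\|N^{1/2}\Delta^1\|_F^2\le\|N\|_F\|\Delta^1\|_F^2=O_p(d^{-1/2}).$$
Lemma 1 gives $\|N^{1/2}\Delta^0\|_F=O_p(1)$. So replacing $\Delta$ with $\Delta^0$ in (3) changes $M(z)-M_{\rm long}$ by $O_p(d^{-1/4})$. The rest of the proof of Theorem 1 is unchanged. ∎

*Proof of Proposition 3.* Let $s_1$ and $s_2$ be the sums of $\delta_k$ over $T$ and over $T^c=V\cup U$. Both are $O_p(\sqrt{d_1})$. We estimate these sums and then remove them.

Each vector $\zeta=\zeta^i$ is exchangeable within $T$ and within $T^c$, and $\|\zeta\|^2\le L^4d_1$. For either block $\mathcal I$ and any fixed vector $c$, the variance formula for a random permutation gives
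$$\mathbb E\Big[\Big(\sum_{k\in\mathcal I}c_k(\zeta_k-\bar\zeta_{\mathcal I})\Big)^2\ \Big|\ \Delta\Big]\le\frac{L^4d_1\|c\|^2}{|\mathcal I|-1}.$$
Hence $\bar\zeta_V-\bar\zeta_{T^c}=O_p(d_1^{-1/2})$, and
$$\Delta'\zeta=\bar\zeta_Ts_1+\bar\zeta_Vs_2+O_p(1).$$
The left side equals $\operatorname{cov}(Z,W_T)(\Sigma_{TT}-I)^i\iota$, which is observed. Inverting $\Lambda$ gives observable vectors $\hat s_j=s_j+O_p(1)$.

Let $Z^\circ=Z-s_1\overline W_T-s_2\overline W_V$, where $\overline W_T$ and $\overline W_V$ are the averages of the covariates in each half. The vector $Z^\circ$ has the same $M_{\rm long}$ as $Z$. Its coefficients are functions of $\Delta$, and they sum to zero over $T$ and over $T^c$. They differ from $\Delta$ by $O_p(d_1^{-1/2})$ in each of $d_1$ rows. So the sequence with outcome vector $Z^\circ$ and observed set $T$ is regular, and part 1 of Theorem 2 applies to it.

Using $\hat s_j$ in place of $s_j$ changes the coefficients by $O_p(d_1^{-1/2})$ in Frobenius norm. Since $\|N\|$ is bounded for each rule, (3) shows that each $M_Q$ changes by $O_p(d_1^{-1/2})$. So $\beta^*$, computed from the feasible version of $Z^\circ$, is consistent. ∎
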